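\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}
\begin{document}

\title{Stationary modified Veselov-Novikov equation\\
and lines on smooth algebraic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that a smooth surface of degree $d\ge3$ in complex projective
3-space is isothermally asymptotic if and only if the squares of the
Pl\"ucker vectors of its lines satisfy an explicit linear relation. Such a
surface contains between $3d^2$ and $d(7d-12)$ lines, carries a canonical
Hermitian metric, and solves the stationary modified Veselov-Novikov
equation in abelian integrals. In particular, we integrate the equations of
smooth cubics. Further examples are the Maschke octic and a sextic with 132
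lines. The smooth surfaces whose projective metric has constant curvature
are classified completely: they are the Fermat surfaces and five surfaces
attached to the regular polyhedra.
\end{abstract}

\section{Introduction}

The stationary modified Veselov-Novikov (mVN) equation
\begin{equation}\label{mVN}
\begin{array}{c}
p_{xxx}-2Vp_x-pV_x=p_{yyy}-2Wp_y-pW_y,\\[4pt]
W_x=\frac32(p^2)_y,\qquad V_y=\frac32(p^2)_x
\end{array}
\end{equation}
was identified by Ferapontov \cite{Fer1}, \cite{Fer2} as the Gauss-Codazzi
system of Fubini's isothermally asymptotic surfaces \cite{FC}, the surfaces
in $P^3$ whose Darboux web is hexagonal. Locally such surfaces depend on
arbitrary functions. The algebraic examples discussed in \cite{Fer1} are
quadrics, cubics and the quartics of Steiner and Kummer. Each is recognized
by an ansatz of its own, and for cubics the integration of the resulting
equations is left open. One would like to know what makes an algebraic
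surface isothermally asymptotic.

For smooth surfaces the answer is given by their lines. Throughout,
$S\subset P^3$ is a smooth complex surface of degree $d\ge3$. A line on $S$
and a chosen Pl\"ucker vector of it in $\Lambda=\Lambda^2\CC^4$ are both
denoted by $\ell$, and $\ell^2\in{\rm Sym}^2\Lambda$ is the tensor square.
We write $\ell\sim\ell'$ if two lines are distinct and meet.

\begin{theorem}\label{T1}
The surface $S$ is isothermally asymptotic if and only if there are
constants $c_\ell$, one for each line of $S$ and not all zero, such that
\begin{equation}\label{rel}
\sum_\ell c_\ell\,\ell^2=0,\qquad
\sum_{\ell'\sim\ell}c_{\ell'}\,\ell'^{\,2}=(d-2)\,c_\ell\,\ell^2
\quad\mbox{for every }\ell .
\end{equation}
In this case the $c_\ell$ are unique up to a common factor, and the number
$N$ of lines on $S$ satisfies
$$3d^2\le N\le d(7d-12).$$
In the corresponding solution of (\ref{mVN}), $p,V,W$ are algebraic
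functions on $S$ and $x,y$ are integrals of closed algebraic 1-forms.
\end{theorem}

Thus a nonlinear differential condition becomes a finite linear system. For
a cubic the solution is $p=\Phi^{2/3}H^{-3/2}$, where $H$ is the Hessian and
$\Phi$ cuts out the 27 lines; see (\ref{cubic}).

The lower bound for $N$ is attained for every $d$, and the upper bound for
$d=3,4,6,8,12$. The number $d(7d-12)$ appears in the work of Boissi\`ere and
Sarti \cite{BS}, who follow Segre \cite{Segre} and obtain it under additional
conditions on the lines. For arbitrary smooth surfaces Bauer and Rams
\cite{BR} proved $N\le11d^2-30d+18$.

A distinguished subclass in \cite{Fer1} consists of the surfaces whose
projective metric has constant curvature. They have the largest possible
family of projective deformations. Our second result finds all smooth
surfaces with such a metric, without assuming them to be isothermally
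asymptotic.

\begin{theorem}\label{T2}
The projective metric of $S$ has constant curvature if and only if $S$ is
projectively equivalent to
\begin{equation}\label{plato}
\varphi(z_0,z_1)=\varphi(z_2,z_3),
\end{equation}
where the roots of the binary form $\varphi$ are simple and are the vertices
of a regular polygon on the equator of the Riemann sphere (the Fermat
surfaces) or of a regular polyhedron ($d=4,6,8,12,20$). All these surfaces
are isothermally asymptotic.
\end{theorem}

The surfaces (\ref{plato}) are known for their many lines \cite{CHM},
\cite{BS}. So is the Maschke octic \cite{BS}, which turns out to be
isothermally asymptotic as well. Relation (\ref{rel}) also has a metric
consequence, which applies in particular to the 27 lines of any smooth cubic.

\begin{theorem}\label{T3}
Let $S$ be isothermally asymptotic. Let $L$ be the set of lines with
$c_\ell\ne0$, and scale their Pl\"ucker vectors so that $c_\ell=1$. Up to a
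factor there is a unique Hermitian metric on $\CC^4$ with
\begin{equation}\label{bal}
\sum_{\ell\in L}|\ell|^2\left(\Pi_\ell-\tfrac12\right)=0,
\end{equation}
where $\Pi_\ell$ is the orthogonal projector onto the 2-plane $\ell$. In this
metric the Hermitian product $(\ell,\ell')$ is real for any two meeting
lines of $L$, and the other lines of $S$ meet the lines of $L$ only at right
angles.
\end{theorem}

Theorem \ref{T1} is a criterion and not a list. The examples we know are the
cubics, the surfaces (\ref{plato}), the Maschke octic and one sextic. We do
not prove that there are no others.

In sect.2 the isothermally asymptotic condition is expressed by a closed
1-form. Sect.3 describes the projective invariants near the special curves
of $S$, and Theorem \ref{T1} is proved in sect.4. Sect.5 contains the
examples. Theorems \ref{T2} and \ref{T3} are proved in sect.6 and sect.7.

\section{Isothermally asymptotic surfaces and a closed 1-form}

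We use the notation of \cite{Fer1}, in the holomorphic setting. Near a
non-parabolic point a surface has asymptotic coordinates $x,y$ and a lift
$r$ to $\CC^4$ with $\det(r,r_x,r_y,r_{xy})=1$ and
$$
r_{xx}=pr_y+\tfrac12(V-p_y)r,\qquad r_{yy}=qr_x+\tfrac12(W-q_x)r .
$$
The coefficients determine the surface up to projective equivalence and obey
\begin{equation}\label{GC}
\begin{array}{c}
p_{yyy}-2p_yW-pW_y=q_{xxx}-2q_xV-qV_x,\\[4pt]
W_x=2qp_y+pq_y,\qquad V_y=2pq_x+qp_x .
\end{array}
\end{equation}
Under a substitution $y^*=h(y)$ one has
\begin{equation}\label{tr}
r^*=\sqrt{h'}\,r,\quad p^*=ph',\quad q^*=q/h'^2,\quad V^*=V,\quad
W^*h'^2=W+\{h,y\},
\end{equation}
with $\{h,y\}$ the Schwarzian derivative, and symmetrically for $x$. We
assume $pq\not\equiv0$, which excludes ruled surfaces. The projective metric
$2pq\,dxdy$ is invariant, and its Gaussian curvature is $-2K$, where
$$K=\frac{(\ln pq)_{xy}}{2pq}.$$
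The surface is isothermally asymptotic if $(\ln p/q)_{xy}=0$. Then there are
coordinates with $p=q$, which we call isothermal, and in them (\ref{GC})
becomes (\ref{mVN}).

The asymptotic tangents $X=r\wedge r_x$ and $Y=r\wedge r_y$ satisfy
$$X_x=pY,\qquad Y_y=qX,$$
and $X,Y,X_y,Y_x,X_{yy},Y_{xx}$ is a basis of $\Lambda$. We call a
${\rm Sym}^2\Lambda$-valued 1-form {\it tangent} if at a generic point its
values lie in the span of $X^2,XY,Y^2$.

\begin{lemma}\label{local}
The closed tangent forms are
\begin{equation}\label{eta}
\eta=f(x)\,Y^2dx+g(y)\,X^2dy,\qquad fq=gp .
\end{equation}
A nonzero one exists locally if and only if the surface is isothermally
asymptotic, and it is then unique up to a constant factor.
\end{lemma}

\pf Let $\eta=(a_1X^2+b_1XY+fY^2)dx+(gX^2+b_2XY+a_2Y^2)dy$. Modulo
$X^2,XY,Y^2$, closedness gives $(2a_1X+b_1Y)X_y=(b_2X+2a_2Y)Y_x$, so that
$a_i=b_i=0$. What remains is $f_yY^2+2fq\,XY=g_xX^2+2gp\,XY$. \epf

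The Pl\"ucker form $\langle\ ,\ \rangle$ turns the values of $\eta$ into
endomorphisms of $\Lambda$, and $d+\lambda\eta$ is then the $6\times6$ Lax
pair of \cite{Fer2} written in a constant frame. By (\ref{tr}) the
differentials $f\,dx^3$ and $g\,dy^3$ are unchanged by reparametrization.
Both change sign when $x$ and $y$ are interchanged, because of the
normalization of $r$. Hence $fg\,(dxdy)^3$ depends only on $\eta$. The
coordinates in which $f=g=1$ are isothermal.

\section{Special curves on a smooth algebraic surface}

We need some standard facts. The surface $S=\{F=0\}$ is simply connected and
not ruled. It has finitely many lines, and $[\ell]^2=2-d$. The Gauss map is
given by the partial derivatives of $F$, so it is finite and has degree
$d-1$ on every line. The second fundamental form $\II$ is a section of
${\rm Sym}^2\Omega^1_S(d)$. The Hessian $H$ of $F$ cuts out the parabolic
divisor $\sum\nu_iH_i$, of degree $4d(d-2)$. Since
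$H^1({\cal O}_S(j))=0$ for all $j$, the conormal and Euler sequences give
\begin{equation}\label{van}
H^0(S,\Omega^1_S(1))=0 .
\end{equation}
Removing finitely many points leaves $S$ simply connected, and holomorphic
or meromorphic sections extend across such points.

Call a rational 1-form {\it logarithmic} if near a generic point of each
curve $C=\{h=0\}$ it differs from $\lambda_C\,dh/h$ by a holomorphic form,
where $\lambda_C$ is a constant. The next lemma is classical.

\begin{lemma}\label{log}
A logarithmic form with residues $\lambda_C$ exists if and only if
$\sum\lambda_C[C]=0$ in $H^2(S,\CC)$. It is unique and closed.
\end{lemma}

\pf By Hartogs' theorem such a form differs near every point from
$\sum\lambda_C\,dh_C/h_C$ by a holomorphic form. So $\sum\lambda_C[C]$
vanishes in $H^1(\Omega^1_S)$. Conversely, a relation is a complex
combination of integral relations, and these are divisors of rational
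functions. Their logarithmic differentials give a closed form with the
required residues. Uniqueness holds because $H^0(\Omega^1_S)=0$. \epf

{\bf Asymptotic curves.} Let $C\subset S$ be an irreducible algebraic
asymptotic curve which is not parabolic. Near a generic point write it as
$y=0$, and let $a=a_C$ and $b=b_C$ be the orders of vanishing of $p$ and $q$
along it.

\begin{lemma}\label{line}
$a=1$ if $C$ is a line, and $a=0$ otherwise.
\end{lemma}

\pf Since $X_x=pY$, we have $a>0$ exactly for lines. If $a\ge2$, then
$X_{xy}=p_yY+pqX$ vanishes on $C$, so $X_y$ is constant along $C$. The
tangent plane $X_y\wedge r=r_y\wedge r_x\wedge r$ then depends linearly on
$r$. This is impossible, as the Gauss map has degree $d-1\ge2$ on $C$. \epf

{\bf Parabolic curves.} Consider a parabolic component of multiplicity
$\nu$, and put
$$n=1+\frac\nu2,\qquad \kappa=\frac{n-1}{2n}=\frac{\nu}{2\nu+4}.$$

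\begin{lemma}\label{par}
A parabolic component is not asymptotic; in particular it is not a line. At
all but finitely many of its points there are holomorphic coordinates $s,t$
in which it is $s=0$ and
\begin{equation}\label{xy}
x=t+s^n,\qquad y=t-s^n
\end{equation}
are asymptotic coordinates. In any such coordinates
$$p=\beta+s^{-n}\alpha,\qquad q=\beta-s^{-n}\alpha,$$
where $\alpha,\beta$ are holomorphic in $s,t$ and $\alpha(0,t)=\kappa/2$.
\end{lemma}

\pf The Gauss map is generically an immersion on the component, so its
tangent vector is not in the kernel of $\II$. Thus $\II$ has rank one there
and does not vanish on this vector. We can therefore choose
$\II$-orthogonal coordinates in which $\II$ is a unit times
$dt^2-s^\nu\rho^2ds^2$, with $\rho$ a unit.

Put $s=\sigma^2$. The equations $dt\pm2\sigma^{\nu+1}\rho\,d\sigma=0$ have
unique holomorphic first integrals $x,y$ equal to $t$ on $\sigma=0$, namely
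$t\pm\sigma^{\nu+2}(\rho(0,t)/n+O(\sigma))$. The involution
$\sigma\to-\sigma$ fixes them if $\nu$ is even and interchanges them if
$\nu$ is odd. Hence $(x+y)/2$ is holomorphic in $s,t$, and $(x-y)/2$ is
$s^n$ times a holomorphic unit. A change of $s,t$ gives (\ref{xy}).

Write $S$ as a graph $R=(1,u,v,w(u,v))$. Let $\nabla$ be the flat connection
of the coordinates $u,v$, and let $\Gamma$ denote its Christoffel symbols in
the coordinates $s,t$. With $\epsilon=s^{1-n}/n$ we have
$2\partial_x=\partial_t+\epsilon\partial_s$ and $dy=dt-ds/\epsilon$. The
formula $p=dy(\nabla_{\partial_x}\partial_x)$ gives
$$
4p=\left(\Gamma^t_{tt}-2\Gamma^s_{ts}+\epsilon^2\Gamma^t_{ss}\right)
+\left(-\epsilon_s+2\epsilon\Gamma^t_{ts}-\epsilon\Gamma^s_{ss}
-\epsilon^{-1}\Gamma^s_{tt}\right),
$$
and $4q$ is obtained by changing the sign of $\epsilon$. The second bracket
is $s^{-n}$ times a holomorphic function equal to $(n-1)/n$ on $s=0$. For the
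first bracket, note that $\nabla\II=\nabla^3w$ is symmetric. The equality
$(\nabla_s\II)(\partial_s,\partial_t)=(\nabla_t\II)(\partial_s,\partial_s)$
gives $\Gamma^t_{ss}=O(s^\nu)$. So the first bracket is holomorphic. \epf

Three consequences will be used repeatedly:
\begin{equation}\label{cons}
pq=s^{-\nu-2}\cdot\mbox{unit},\qquad
\psi:=\ln(-p/q)=s^n\cdot\mbox{holomorphic},\qquad K=\kappa^{-2}+O(s).
\end{equation}
The last one follows from
$4\partial_x\partial_y=\partial_t^2-(\epsilon\partial_s)^2$. Moreover, the
curves $x={\rm const}$ are discs transversal to $\sigma=0$ in the
$(\sigma,t)$-plane. Therefore:

\medskip
$(*)$ {\it A function holomorphic for $\sigma\ne0$ and annihilated by
$\partial_y$ is a holomorphic function of $x$, also on $\sigma=0$. The same
holds with $x$ and $y$ interchanged.}
\medskip

{\bf The flecnodal divisor.} Write $pq\,dxdy=\Theta\cdot\II$, where $\Theta$
is a rational section of ${\cal O}_S(-d)$. Its divisor is
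$D-\sum(\nu_i+2)H_i$, where $D\ge0$ is the divisor of zeros of $pq$ outside
the parabolic curve. An asymptotic curve enters $D$ with multiplicity $a+b$.
Taking degrees, $\deg D=\sum(\nu_i+2)\deg H_i-d^2$. So if all
$\nu_i\ge\nu$, then
\begin{equation}\label{degD}
\deg D\le 4d(d-2)\,\frac{\nu+2}{\nu}-d^2,
\end{equation}
with equality only if all $\nu_i=\nu$. For $\nu=1$ this is Salmon's number
$d(11d-24)$.

\section{Lines and the stationary mVN equation}

We now prove Theorem \ref{T1}. First, (\ref{rel}) is equivalent to
\begin{equation}\label{rel2}
\sum_\ell c_\ell\,\ell^2\otimes[\ell]=0\quad\mbox{in}\quad
{\rm Sym}^2\Lambda\otimes H^2(S,\CC).
\end{equation}
Indeed, (\ref{rel}) says that each component of this class has degree zero
and is orthogonal to all lines. Its real and imaginary parts then have degree
zero and square zero, so they vanish by the Hodge index theorem. The converse
is clear.

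\medskip
{\bf Necessity.} Let $S$ be isothermally asymptotic. Near any non-parabolic
point $p/q=f(x)/g(y)$ with $f,g$ meromorphic, as one sees by restricting
$p/q$ to two generic coordinate lines. So the form (\ref{eta}) is meromorphic
there. Zeros and poles of $f,g$ occur only on asymptotic curves, and the order
of $g$ along $y=0$ is $b-a$. By Lemma \ref{line}, $\eta$ has a pole precisely
along the lines with $b=0$. The pole is logarithmic, and its residue is a
nonzero constant multiple of $X^2|_{y=0}$, that is, of $\ell^2$.

Next take a parabolic point as in Lemma \ref{par}. By $(*)$, $\psi_x$ and
$\psi_y$ are holomorphic functions of $x$ and of $y$ respectively. Since
$\psi=0$ for $x=y$, we get $p/q=-f(x)/f(y)$ with $f$ a unit. Applying one and
the same substitution to $x$ and $y$ preserves the shape (\ref{xy}), so we may
assume $f=1$ and $\eta=Y^2dx-X^2dy$. Put $A=R\wedge R_t$ and $B=R\wedge R_s$.
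The determinant $\det(R,R_x,R_y,R_{xy})$ is $\epsilon$ times a unit. Hence,
up to a unit, $\eta$ equals
\begin{multline*}
\epsilon^{-1}\left[(A-\epsilon B)^2(dt+ds/\epsilon)
-(A+\epsilon B)^2(dt-ds/\epsilon)\right]\\
=-4AB\,dt+2(B^2+n^2s^\nu A^2)\,ds,
\end{multline*}
which is single-valued and holomorphic.

Thus the closed meromorphic tangent forms make up a local system of rank one
on the complement of a finite set in $S$. This complement is simply
connected, so there is a global logarithmic form $\eta\ne0$ with residues
$c_\ell\,\ell^2$. By Lemma \ref{log} they are not all zero and satisfy
(\ref{rel2}).

\medskip
{\bf Sufficiency.} Given (\ref{rel2}), Lemma \ref{log} provides a closed form
$\eta\ne0$ with residues $c_\ell\,\ell^2$ and values in
${\rm Sym}^2\Lambda\subset\Lambda\otimes\Lambda$. Multiply the first factor
exteriorly by the vector $R$ of homogeneous coordinates. Since $R\wedge\ell$
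vanishes on $\ell$, the components of $R\wedge\eta$ are holomorphic sections
of $\Omega^1_S(1)$. By (\ref{van}), $R\wedge\eta=0$.

Contract the second factor of $\eta$ with any linear form. The result is
locally $r\wedge(v_1dx+v_2dy)$ for some vectors $v_1,v_2$. Differentiating
$r\wedge\eta=0$ and using $d\eta=0$, we obtain
$r_x\wedge r\wedge v_2=r_y\wedge r\wedge v_1$. Multiplication by $r_x$ and by
$r_y$ shows that $v_1,v_2$ lie in the tangent plane. So the first factor of
$\eta$ lies in the span of $X,Y$, and by symmetry so does the second. By Lemma
\ref{local}, $S$ is isothermally asymptotic and the $c_\ell$ are unique up to
a factor.

\medskip
{\bf The number of lines.} Define a rational section $\Phi$ of
${\cal O}_S(3d)$ by
$$fg\,(dxdy)^3=\II^3/\Phi .$$
The local descriptions above show that $\Phi$ is a unit along the parabolic
components and that its divisor is $\sum(a_C-b_C)C$. Therefore
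\begin{equation}\label{3d2}
\sum_C(a_C-b_C)\deg C=3d^2 .
\end{equation}
By Lemma \ref{line}, $\sum a_C\deg C=N$, so $N\ge3d^2$. Adding to
(\ref{3d2}) the inequality $\sum(a_C+b_C)\deg C\le\deg D\le d(11d-24)$ gives
$N\le d(7d-12)$.

\medskip
{\bf Integration.} The forms $\omega_1=(p^2q)^{1/3}dx$ and
$\omega_2=(pq^2)^{1/3}dy$ are invariant, the cube roots being chosen so that
$\omega_1\omega_2=pq\,dxdy$. They are algebraic forms on $S$. Indeed, in a
chart as in Lemma \ref{par},
$$p=-\frac{\nabla^3w(\partial_x,\partial_x,\partial_x)}
{2\,\nabla^2w(\partial_x,\partial_y)},$$
and similarly for $q$, so that $\omega_1,\omega_2$ can be computed in any
frame of asymptotic directions. In isothermal coordinates we have
\begin{equation}\label{int}
p^6=\Theta^3\Phi,\qquad x=\int\frac{\omega_1}{p},\qquad
y=\int\frac{\omega_2}{p}.
\end{equation}
The normalized lift $r$, and then $V$ and $W$, are obtained by applying the
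algebraic vector fields $\partial_x,\partial_y$. This proves Theorem
\ref{T1}. \epf

\section{Examples}

The following test is convenient in practice. It is modelled on the way
flatness of webs is deduced from the absence of poles of their curvature,
see \cite{MP}.

\begin{lemma}\label{test}
If all components of $D$ are asymptotic curves, then $S$ is isothermally
asymptotic.
\end{lemma}

\pf By (\ref{tr}), $\gamma=(\ln pq^2)_xdx+(\ln p^2q)_ydy$ is a well-defined
1-form on $S$, and $d\gamma=(\ln p/q)_{xy}\,dx\wedge dy$. Along a component
$y=0$ of $D$ it equals $(2a+b)dy/y$ plus a holomorphic form. Along a parabolic
component
$$2\gamma=3\,d\ln(pq)-\epsilon\psi_s\,dt-\epsilon^{-1}\psi_t\,ds,$$
and the last two terms are holomorphic by (\ref{cons}). So $\gamma$ is
logarithmic, and it is closed by Lemma \ref{log}. \epf

\begin{lemma}\label{sym}
If a projective automorphism of $S$ of order $e$ fixes a line of $S$
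pointwise, then $e$ divides $b+2$. The line thus enters $D$ with multiplicity
at least $e-1$. In the case of equality $K$ has no pole along it.
\end{lemma}

\pf Near a generic point of the line, the automorphism is
$(x,y)\to(x,\zeta y)$ in suitable asymptotic coordinates, with $\zeta$ a
primitive $e$-th root of unity. Write $pq=y^{b+1}\rho$ with $\rho$ a unit.
Invariance of $pq\,dxdy$ gives $e\mid b+2$ and $\rho=\rho(x,y^e)$. Hence
$(\ln pq)_{xy}=O(y^{e-1})$. \epf

In each example below we exhibit enough lines to exhaust the bound
(\ref{degD}). Then $D$ consists of these lines, and Lemma \ref{test} applies.

\bigskip
{\bf Cubic surfaces} have 27 lines and $\deg D\le27$. So $D$ is the sum of the
lines, all $b$ vanish, and the parabolic divisor is reduced. Consequently
$\Phi$ is the form of degree 9 which cuts out the lines, and
$\Theta={\rm const}\cdot\Phi/H^3$. After a rescaling of $x,y$, formulae
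(\ref{int}) become
\begin{equation}\label{cubic}
p=\frac{\Phi^{2/3}}{H^{3/2}},\qquad
x=\int\frac{H^{3/2}}{\Phi^{2/3}}\,\omega_1,\qquad
y=\int\frac{H^{3/2}}{\Phi^{2/3}}\,\omega_2 .
\end{equation}
This gives, in parametric form, the four-parameter family of solutions of
(\ref{mVN}) asked for in \cite{Fer1}.

\bigskip
{\bf Fermat and polyhedral surfaces} are the surfaces (\ref{plato}). Let the
faces of the polyhedron have $m$ sides, with $e$ faces at each of the $d$
vertices. A polygon counts as a polyhedron with two faces, so that $m=d$ and
$e=2$. Euler's formula reads
\begin{equation}\label{Euler}
de(m-2)=2m(d-2).
\end{equation}
By rotational symmetry the Hessian of $\varphi$ vanishes to order at least
$m-2$ at the centres of the $de/m$ faces. By (\ref{Euler}) this accounts for
its whole degree $2d-4$. Since $H$ is the product of two such Hessians, all
$\nu_i\ge m-2$, and (\ref{degD}) gives $\deg D\le(2e-1)d^2$.

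The rotation group has order $de$, so there are $ed^2$ linear maps $h$ of
$\CC^2$ with $\varphi\circ h=\varphi$. The graph of each is a line on $S$,
fixed pointwise by the involution $(v,v')\to(h^{-1}v',hv)$.

There are $d^2$ further lines, joining $(v,0)$ to $(0,v')$ where
$\varphi(v)=\varphi(v')=0$. A rotation of order $e$ about the simple root $v$
lifts to a linear map which fixes $v$ and multiplies $\varphi$ by a
prescribed primitive $e$-th root of unity. Together with the analogous map
for $v'$ it gives an automorphism of $S$ of order $e$ fixing the line
pointwise.

These lines contribute at least $ed^2+(e-1)d^2$ to $\deg D$, so equality
holds everywhere. In particular all $\nu_i=m-2$, and $S$ is isothermally
asymptotic. By Lemma \ref{sym} and (\ref{cons}) the rational function $K$ has
no poles, so it is constant. This proves the ``if'' part and the last
assertion of Theorem \ref{T2}. The numbers of lines are $3d^2$ for the
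polygons and $64,180,256,864,1600$ for $d=4,6,8,12,20$.

\bigskip
{\bf The Maschke octic}
$$\sum z_i^8+14\sum_{i<j}z_i^4z_j^4+168\,z_0^2z_1^2z_2^2z_3^2=0$$
is smooth and contains 352 lines \cite{BS}. Of these, 160 are eigenspaces of
elements of its symmetry group $G_{31}$ for a primitive 12-th root of unity
\cite[sect.6.5]{BoS}. The scalars in $G_{31}$ are the fourth roots of unity,
so these elements have order at least 3 in $PGL_4$. By Lemma \ref{sym} the
lines contribute at least $352+160=512$ to $\deg D$, and $d(11d-24)=512$.

\bigskip
{\bf A sextic with 132 lines} is given by
$$F=\sum z_i^6-5\sum_{i\ne j}z_i^4z_j^2+30\sum_{i<j<k}z_i^2z_j^2z_k^2 .$$
Up to a factor this is the member $\lambda=-5/8$ of the pencil
$\sum z_i^6+15\sum z_i^2z_j^2z_k^2+\lambda(\sum z_i^2)^3$, whose singular
members are $\lambda=-1,-2/3,-7/12,-1/4,\infty$ \cite{Sarti}. So it is smooth.

Put $\tau=\frac14\sum z_i^2$ and $u_i=z_i^2-\tau$. Let $E_k$ be the elementary
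symmetric functions of the $u_i$, and let $6\theta=2\tau^2-E_2$. Then
$$F=16(4\tau^3+4\tau E_2+3E_3),\qquad
\tfrac1{160}F_{ij}=3(u_i^2-\theta)\delta_{ij}+z_iz_j(\tau-u_i-u_j).$$
The last matrix is a diagonal matrix plus one of rank at most two. Expanding
its determinant and eliminating $E_3$ by means of $F=0$, one finds
$9(E_4-2\tau^2\theta+3\theta^2)^2$. So $H$ is a square on $S$, all
$\nu_i\ge2$, and $\deg D\le156$.

To find the lines, regard $z$ as a complex quaternion. Direct expansion gives
$F=\frac43\sum\chi(h)(h\cdot z)^6$, where $h$ runs through the binary
octahedral group and $\chi$ is its sign character. Thus on
$\CC^4=\CC^2\otimes\CC^2$ the map $h\otimes h'$ multiplies $F$ by
$\chi(h)\chi(h')$. Let $v\in P^1$ be a vertex of the octahedron and $h$ a
quarter turn about it, so that $\chi(h)=-1$.

The map $h\otimes1$ acts on $v\otimes\CC^2$ by a primitive 8-th root of unity,
whose sixth power is not $-1$. So $F$ vanishes there. Using both factors we
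get 12 lines, each fixed pointwise by an automorphism of order 4.

Now let $v'$ be one of the 20 centres of edges and faces, let $h'$ be a half
turn or a third of a turn about it respectively, and let bars denote
antipodes. Consider the line through $v\otimes v'$ and $\bar v\otimes\bar v'$.
For an edge, $h^2\otimes h'$ acts on it by a scalar $\pm1$ and changes the
sign of $F$. For a face, $h\otimes h'$ changes the sign of $F$ and acts on it
with eigenvalues $\zeta^{\pm1}$, where $\zeta$ is a primitive 24-th root of
unity. In neither case does a sextic monomial on the line change sign, so the
line lies on $S$. Using both factors we get 120 further lines. Finally,
$120+3\cdot12=156$.

\section{Projectively applicable surfaces}

Here we complete the proof of Theorem \ref{T2}. Let $K$ be constant. By
(\ref{cons}) all parabolic components have the same multiplicity $\nu$, and
$K=\kappa^{-2}>4$. The general solution of the Liouville equation is
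\begin{equation}\label{Liou}
pq=-\kappa^2\,\frac{\xi_1'(x)\,\xi_2'(y)}{(\xi_1-\xi_2)^2},
\end{equation}
where $\xi_1,\xi_2$ are determined up to a common M\"obius transformation.

\medskip
{\bf A map to the plane.} The identity
$(\ln pq)_x=\xi_1''/\xi_1'-2\xi_1'/(\xi_1-\xi_2)$, taken at a fixed generic
$x$, shows that $\xi_2$ is meromorphic near every non-parabolic point. The
same holds for $\xi_1$, and $\xi_1\ne\xi_2$ there because $pq$ has no poles.
So $D$ consists of asymptotic curves, and $\xi_2$ has local degree $a+b+1$
along $y=0$. By Lemma \ref{test}, $S$ is isothermally asymptotic.

Near a generic parabolic point,
$\{\xi_1,x\}=(\ln pq)_{xx}-\frac12(\ln pq)_x^2$ is holomorphic in $x$ by
$(*)$. So $\xi_1$ is a locally injective meromorphic function of $x$, and
likewise $\xi_2$ of $y$. The pole of $pq$ along $x=y$ forces them to be the
same function.

Consequently the unordered pair $\{\xi_1,\xi_2\}$ is a locally defined
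holomorphic map to ${\rm Sym}^2P^1=P^2$ outside a finite subset of $S$. By
simple connectivity it is a rational map $S\dashrightarrow P^2$, and it
contracts no curve. The conic $\xi_1=\xi_2$ pulls back to $(\nu+2)\sum H_i$.
So the lines of $P^2$ pull back to divisors of degree
\begin{equation}\label{k}
k=2d(d-2)\,\frac{\nu+2}{\nu}<6d^2 .
\end{equation}
For $\xi\in P^1$ the pairs containing $\xi$ form a line. Its pull-back is a
sum $\sum(a_C+b_C+1)C$ of asymptotic curves, which we say lie over $\xi$.

\medskip
{\bf The coefficients $p$ and $q$.} We use the following local result
(\cite{Finikov}, pp.66--69; \cite{Fer1}, sect.2). If a solution of
(\ref{mVN}) satisfies $(\ln p)_{xy}=Kp^2$ with a constant $K\ne0,1$, then the
functions in (\ref{Liou}) satisfy
$$(\xi_1')^3=P(\xi_1),\qquad(\xi_2')^3=-P(\xi_2)$$
for one polynomial $P$ of degree at most 6. In arbitrary asymptotic
coordinates this says that $f\,dx^3=d\xi_1^3/P(\xi_1)$ and
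$g\,dy^3=-d\xi_2^3/P(\xi_2)$, up to a common constant. After a M\"obius
transformation $\deg P=6$.

Let $C$ lie over a root of $P$ of multiplicity $\mu\ge0$. Comparing orders in
the formula for $g\,dy^3$ gives $b-a=3(a+b)-\mu(a+b+1)$, that is,
$$\mu\,(a+b+1)=4a+2b .$$
By Lemma \ref{line}, $\mu=2$ if $C$ is a line and $\mu<2$ otherwise. Multiply
by $\deg C$ and sum over all $C$. With (\ref{3d2}) this gives $6k=6N-6d^2$, or
\begin{equation}\label{N}
N=k+d^2 .
\end{equation}
At most $k/2$ lines lie over each double root. Hence $P$ has three double
roots, and $P=Q^2$ for a cubic $Q$ with distinct roots
$\alpha_1,\alpha_2,\alpha_3$.

From now on take $\xi_1,\xi_2$ as asymptotic coordinates. We know $pq$ and
$p/q=f/g$, so
\begin{equation}\label{pq}
p=\frac{\kappa\,Q(\xi_2)}{(\xi_1-\xi_2)\,Q(\xi_1)},\qquad
q=\frac{\kappa\,Q(\xi_1)}{(\xi_2-\xi_1)\,Q(\xi_2)} .
\end{equation}
The common sign is fixed by Lemma \ref{par}.

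\medskip
{\bf The coefficients $V$ and $W$.} Two solutions of (\ref{GC}) with these
$p,q$ differ by $(A(\xi_1)/P(\xi_1),\,B(\xi_2)/P(\xi_2))$, where
$$(\xi_1-\xi_2)(A'+B')=2(A-B).$$
Applying $\partial_{\xi_1}\partial_{\xi_2}$ gives $A''=B''={\rm const}$, and
setting $\xi_1=\xi_2$ then gives $A=B$. So the difference is described by one
polynomial $A$ of degree at most 2.

Each of the finitely many points of $S$ above a generic pair $(\xi_1,\xi_2)$
gives a solution $(V,W)$. Their arithmetic mean is a rational solution with
$V(\xi_1,\xi_2)=W(\xi_2,\xi_1)$. By the previous paragraph each solution is
itself rational and has this symmetry. By analytic continuation, one and the
same pair of rational functions $V,W$ serves at all points of $S$.

Consider a line over $\alpha_j$ and put $e=b+2$. Then $\xi_1$ and
$y=(\xi_2-\alpha_j)^{1/e}$ are holomorphic asymptotic coordinates at its
generic point. Since $\{y^e,y\}=(1-e^2)/2y^2$, formula (\ref{tr}) gives
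$$\lim_{\xi_2\to\alpha_j}(\xi_2-\alpha_j)^2\,W=\tfrac12(e^{-2}-1).$$
So all lines over $\alpha_j$ have the same value $e=e_j\ge2$. Moreover, two
solutions with the same $e_1,e_2,e_3$ coincide, since the polynomial $A$
describing their difference vanishes at all three $\alpha_j$. The roots
$\alpha_j$ can be put in any given position by a M\"obius transformation.
Therefore $S$ is determined up to projective equivalence by
$\nu,e_1,e_2,e_3$.

\medskip
{\bf Euler's formula.} Exactly $k/e_j$ lines lie over $\alpha_j$. By
(\ref{k}) and (\ref{N}),
$$\frac1{e_1}+\frac1{e_2}+\frac1{e_3}=1+\frac{d^2}{k}>\frac76 .$$
This forces $(e_1,e_2,e_3)=(2,2,e)$ up to order, and $k=ed^2$. With $m=\nu+2$,
equation (\ref{k}) becomes precisely (\ref{Euler}), which can be written as
$$\frac1m+\frac1e=\frac12+\frac2{de}.$$
Hence either $e=2$ and $m=d$, or $(m,e,d)$ is one of
$$(3,3,4),\quad(3,4,6),\quad(4,3,8),\quad(3,5,12),\quad(5,3,20).$$
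By sect.5 the corresponding surface (\ref{plato}) has constant curvature and
the same $d$ and $\nu$, hence the same $e$. So it is projectively equivalent
to $S$. \epf

{\bf Remark.} The coefficients (\ref{pq}) depend only on $m$. Thus the Fermat
cubic and the surfaces of the tetrahedron, octahedron and icosahedron are
locally projectively applicable to one another, although their degrees are
$3,4,6,12$. In the same way the surfaces of the cube and the dodecahedron are
applicable to the Fermat quartic and quintic.

\section{The Hermitian metric}

We prove Theorem \ref{T3}. All sums in this section are over $L$.

The vectors $\ell\in L$ span $\Lambda$. Otherwise $\eta$ would take values in
the symmetric square of a hyperplane, and by (\ref{eta}) this hyperplane would
contain $X$, $Y$ and all their derivatives. It follows that $\sum|\ell|^2$ is a
proper function on the space of Hermitian metrics of determinant one on
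$\CC^4$. Along each geodesic it is a nonconstant positive combination of
exponentials, so it is strictly convex. Hence it has a unique critical point.
The condition for a critical point is (\ref{bal}). This step is the standard
argument of Kempf and Ness \cite{KN}.

Consider the following class, whose coefficients are Hermitian matrices:
$$Z=\sum|\ell|^2\left(\Pi_\ell-\tfrac12\right)\otimes[\ell].$$
Let $Z^2$ be its square with respect to the trace form and the intersection
form. By (\ref{bal}) the components of $Z$ have degree zero. By the Hodge
index theorem, $Z^2\le0$, with equality only if $Z=0$.

Suppose $\ell$ and $\ell'$ meet or coincide. They have orthonormal bases
$v_0,v$ and $v_0,v'$, and their angle is given by $\cos\vartheta=|(v,v')|$.
Then
\begin{equation}\label{cos}
{\rm tr}\left(\Pi_\ell-\tfrac12\right)\left(\Pi_{\ell'}-\tfrac12\right)
=\cos^2\vartheta=\frac{|(\ell,\ell')|^2}{|\ell|^2|\ell'|^2}.
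\end{equation}
Therefore $Z^2=\sum_{\ell,\ell'}([\ell]\cdot[\ell'])\,|(\ell,\ell')|^2$. On the
other hand, pairing (\ref{rel2}) with its complex conjugate gives
$\sum_{\ell,\ell'}([\ell]\cdot[\ell'])\,(\ell,\ell')^2=0$. When we subtract the
real part of this identity, the diagonal terms cancel, and we are left with
$$Z^2=2\sum_{\ell\sim\ell'}\left({\rm Im}\,(\ell,\ell')\right)^2\ge0,$$
the sum being over ordered pairs. Hence $Z=0$, and $(\ell,\ell')$ is real
whenever $\ell\sim\ell'$.

Finally, let $\ell'\subset S$ be a line not in $L$. Pair the matrix
$Z\cdot[\ell']=0$ with $\Pi_{\ell'}-\frac12$. By (\ref{cos}) we get
$\sum_{\ell\sim\ell'}|\ell|^2\cos^2\vartheta=0$, so all these angles are
right angles. \epf

{\bf Remark.} Theorem \ref{T3} puts a second spectral parameter into the Lax
pair. Define a real structure on $\Lambda$ by
$(\ell,\ell')=\langle\ell,\bar\ell'\rangle$, and consider the endomorphisms
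$$T_\ell=(\lambda_1\ell+\lambda_2\bar\ell)\otimes
(\lambda_1\ell-\lambda_2\bar\ell).$$
The matrix $|\ell|^2(\Pi_\ell-\frac12)$ acts on $\Lambda$ as
$\ell\otimes\bar\ell-\bar\ell\otimes\ell$. So (\ref{rel2}), its conjugate and
$Z=0$ give $\sum T_\ell\otimes[\ell]=0$. Let $\phi$ be the closed logarithmic
form with residues $T_\ell$. For $\lambda_2=0$ it equals $\lambda_1^2\eta$.

The reality of $(\ell,\ell')$ gives $T_\ell T_{\ell'}=0$ for meeting lines.
Hence the residue of $\phi\wedge\phi$ along a line is a holomorphic 1-form on
$P^1$, which is zero. So $\phi\wedge\phi$ is a holomorphic 2-form. On the
complement of the lines its class is of Hodge type $(2,2)$, being a
combination of products of logarithmic differentials, and therefore it
vanishes \cite{Deligne}. Thus $d+\phi$ is flat for all $\lambda_1,\lambda_2$.

\end{document}
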